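\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\def\ei{e_{\infty}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\OO{\mathcal{O}}
\def\HH{\mathcal{H}}
\def\BB{\mathcal{B}}
\def\QQ{\mathcal{Q}}

\begin{document}

\title{Higher Torsion and the Cohomology Varieties\\ of Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The torsion of order greater than $p^n$ in the integral cohomology of a finite
$p$-group $G$ is supported on a subvariety $W_n(G)$ of its cohomology variety.
For $n=0$, Quillen's theorem describes this variety in terms of elementary
abelian subgroups. We show that for higher $n$ it is completely arbitrary: for
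every prime $p$ and every $n\geq 19$, each projective variety over $\FF_p$ is
the projectivization of $W_n(G)$ for some group $G$ of class two. We also
construct groups whose integral cohomology is annihilated by $p^2$ in all
positive degrees, although their subgroups of index below any prescribed bound
have nontrivial intersection. Thus Leary's upper bound for the exponent has no
converse, even an approximate one.
\end{abstract}

\section{Introduction}

In what follows $p$ is any prime, $2$ included, $k$ is an algebraic closure of
$\FF_p$, and $G$ is a finite $p$-group. Cohomology written without coefficients
is integral. We write $\bar H(G)$ for the part of $H^*(G)$ in positive degrees
and $H^{ev}$ for the part in even degrees. Recall that $|G|$ annihilates
$\bar H(G)$, and that $H^*(G)$ is a finitely generated ring by the theorem of
Evens and Venkov \cite{Evens}.

\begin{defn}
The exponent $e(G)$ is the least positive integer annihilating $\bar H(G)$. The
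eventual exponent $\ei(G)$ is the least positive integer annihilating $H^i(G)$
for all large $i$.
\end{defn}

One would like to know what these numbers say about the group. There are two
basic results.

\begin{thm}[Adem \cite{Adem}, Henn \cite{Henn}]
For $G\neq 1$, each of the conditions $e(G)=p$ and $\ei(G)=p$ holds if and only
if $G$ is elementary abelian.
\label{thm: AH}
\end{thm}

\begin{thm}[Leary \cite{Le1}]
If the subgroups of $G$ of index at most $p^n$ have trivial intersection, then
$\ei(G)$ divides $p^n$.
\label{thm: Leary}
\end{thm}

Pakianathan \cite{Pk} used theorem~\ref{thm: Leary} to find groups with
$\ei(G)=p^2$ and $e(G)=p^3$, disproving a conjecture of Adem. That line of work
is continued in \cite{PR}. For $n=1$, theorem~\ref{thm: AH} is the converse of
theorem~\ref{thm: Leary}. Leary observed that his bound is attained for many
groups, but he found one of order $128$ for which it is not \cite{Le1,Le2}.

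The eventual exponent has a geometric refinement, introduced by Carlson
\cite{Ca}.

\begin{defn}
Let $V(G)$ be the variety of ring homomorphisms $H^{ev}(G;\FF_p)\to k$. A class
of even degree with coefficients in $\ZZ$ or $\ZZ/p^N$ is regarded as a function
on $V(G)$ by reducing it modulo $p$. Let $W_n(G)\subseteq V(G)$ be the common
zero set of the classes $h\in H^{ev}(G)$ with $p^nh=0$.
\end{defn}

These are closed cones defined over $\FF_p$, with
$V(G)=W_0(G)\supseteq W_1(G)\supseteq\cdots$. The number $\ei(G)$ is the first
power $p^n$ for which $W_n(G)=\{0\}$ (see lemma~\ref{lem: basic}).

Quillen \cite{Qu} proved that $W_0(G)$ is the union of the images of the linear
spaces $V(E)$, where $E$ runs through the elementary abelian subgroups. The
higher varieties were studied by Leary in \cite[\S\S10--11]{Le2}. He showed that
$W_n(G)$ lies in the image of the variety of a generalized Frattini subgroup, and
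that $W_1(G)$ contains the image of $V(\Phi(G)\cap Z(G))$. He answered in the
negative Carlson's question of whether $W_n(G)$ contains the image of the variety
of the $n$th iterated Frattini subgroup. He also remarked that the $W_n(G)$ have a
nice description in all known examples. This work suggests the following.

\begin{question}
Is higher torsion governed by subgroups? Specifically, is $W_n(G)$ always a union
of images of varieties of subgroups? Does a bound on $\ei(G)$ force the subgroups
of some bounded index to have trivial intersection?
\end{question}

The purpose of this paper is to show that both answers are no, in as strong a
sense as possible. By a projective variety we mean a reduced closed subscheme of
a projective space, which may be reducible or empty.

\begin{thm}
Let $n\geq 19$ and let $Z$ be any projective variety over $\FF_p$. There is a
finite $p$-group $G$ of class two such that $V(G)$ is an affine space and $W_n(G)$
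is the cone over a subvariety of $\mathbb{P}(V(G))$ isomorphic to $Z$.
\label{thm: main}
\end{thm}

The mod $p$ cohomology ring of the group we construct is that of an abelian group,
so it shows no trace of $Z$. Every associated prime of a mod $p$ cohomology ring
comes from an elementary abelian subgroup (see \cite[\S7]{Be}). The first
consequence of the theorem is that nothing like this holds integrally.

\begin{cor}
(1) The cone over any nonempty irreducible projective variety over $\FF_p$,
suitably embedded, is the zero set of an associated prime of $H^{ev}(G)$ for some
finite $p$-group $G$.

(2) For each $n\geq 19$ there is a finite $p$-group $G$ with $\ei(G)>p^n$ in which
every subgroup of order $p$ is the target of a nonzero restriction of a class of
positive degree annihilated by $p^n$. For this group, $W_n(G)$ is nonzero but
contains the image of $V(H)$ for no subgroup $H\neq1$.
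\label{cor: main}
\end{cor}

The second part of the question already has a negative answer at the first
exponent not covered by theorem~\ref{thm: AH}.

\begin{thm}
For every $f\geq 1$ there is a group $G$ of order $p^{4f}$ with
$e(G)=\ei(G)=p^2$, in which every subgroup of index at most $p^f$ contains the
commutator subgroup $G'\neq 1$.
\label{thm: square}
\end{thm}

So while the groups with $e(G)=p$ all embed in direct powers of $\ZZ/p$, no finite
group plays this role for $e(G)=p^2$. The groups of theorem~\ref{thm: square} do
have faithful modules of bounded length over suitable rings, and one might hope
for a converse to theorem~\ref{thm: Leary} with such modules in place of
permutation representations. That fails too.

\begin{thm}
For every $l$ there are a finite $p$-group $G$ with $\ei(G)\mid p^{19}$ and an
element $w\neq 1$ of $G$ with the following property. For every commutative ring
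$A$, the element $w$ acts trivially on every $AG$-module of length at most $l$
over $A$.
\label{thm: linear}
\end{thm}

We have not tried to find the least $n$ for which theorem~\ref{thm: main} holds.
All of our groups have class two, and we do not settle whether $\ei(G)$ bounds the
nilpotency class or the derived length of $G$.

The fact that an extension class raises the order of a class restricting
nontrivially to a central subgroup is exploited in \cite{AC} and \cite{Le1}. Our
method is to use many extension classes at once and to prescribe the polynomial
relations among them. The form of theorem~\ref{thm: main} is modelled on
universality theorems in algebraic geometry, such as those of \cite{Va}.

Before turning to the constructions, we record some standard properties of
$W_n(G)$.

\begin{lem}
Let $i>0$.

(1) If $h\in H^{2i}(G;\ZZ/p^N)$, then $h^{p^t}$ is the reduction of an integral
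class for all large $t$.

(2) If $h\in H^{2i}(G;\ZZ/p^N)$ and $p^jh=0$ for some $j<N$, then $h$ vanishes on
$W_j(G)$.

(3) A class $h\in H^{2i}(G)$ vanishes on $W_n(G)$ if and only if $p^n$ annihilates
some power of $h$. Consequently $\ei(G)\mid p^n$ if and only if $W_n(G)=\{0\}$.
\label{lem: basic}
\end{lem}

\begin{proof}
(1) The connecting map of $0\to\ZZ/p^N\to\ZZ/p^{2N}\to\ZZ/p^N\to0$ is a derivation.
It therefore kills $h^{p^N}$, and this class lifts to $\ZZ/p^{2N}$. Repeating, some
$h^{p^t}$ lifts to a class $h'$ with coefficients in $\ZZ/p^{N'}$, where
$p^{N'-N}\geq|G|$. The integral Bockstein of $h^{p^t}$ is $p^{N'-N}$ times that of
$h'$, so it is zero.

(2) Let $\tilde h$ be an integral lift of $h^{p^t}$. Then $p^j\tilde h=p^Nh''$ for
some integral class $h''$. The class $\tilde h-p^{N-j}h''$ is annihilated by $p^j$,
and it defines the same function as $h^{p^t}$.

(3) Suppose $h$ vanishes on $W_n(G)$. By the Nullstellensatz, the reduction of a
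power of $h$ has the form $\sum h_\nu g_\nu$. Here the $h_\nu$ are reductions of
classes annihilated by $p^n$ and the $g_\nu$ are homogeneous mod $p$ classes of even
degree. Raise this equation to a large power of $p$ and use (1). We find that a
power of $h$ is congruent modulo $p\bar H(G)$ to a class annihilated by $p^n$. As
$p$ acts nilpotently on $\bar H(G)$, a further power is itself annihilated by
$p^n$. The converse is clear.

For the last statement, note that by (1), $W_n(G)=\{0\}$ if and only if every
integral class of positive even degree vanishes on $W_n(G)$. Now use the fact that
$H^*(G)$ is a finitely generated module over a subring generated by finitely many
such classes.
\end{proof}

\section{The Groups}

Fix integers $a\geq2$, $b_1,\dots,b_r\geq1$ and $M>\max b_i$, and put
$N=M-\max b_i$. Fix also bilinear forms
$$
\phi_i(g,g')=\sum_{j,l}\phi_{ijl}\,g_jg'_l\qquad(1\leq i\leq r)
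$$
on $\ZZ^d$ with integer coefficients. Let $T=\prod_{i=1}^r\ZZ/p^{a+b_i}$, and let
$\Gamma$ be the set $T\times\ZZ^d$ with multiplication
$$
(t,g)(t',g')=(t+t'+p^a\phi(g,g'),\,g+g'),\qquad \phi=(\phi_1,\dots,\phi_r).
$$
This is a group, and $\{0\}\times p^M\ZZ^d$ is a central subgroup. Let $G$ be the
quotient. We thus have central extensions
$$
1\to T\to\Gamma\to\ZZ^d\to1,\qquad 1\to T\to G\to(\ZZ/p^M)^d\to1 .
$$

We will work with inhomogeneous cochains, writing $\partial$ for the coboundary and
juxtaposition for the cup product. Let $\tau_i,x_j:G\to\ZZ$ send an element to the
least nonnegative representatives of its coordinates $t_i$ and $g_j$. Put
$q_i=\sum\phi_{ijl}x_jx_l$. The group law shows that there are integral 2-cochains
$y_j$ and $c_i$ with
\begin{equation}
\partial x_j=p^My_j,\qquad \partial\tau_i=p^a(p^{b_i}c_i-q_i).
\label{eq: cochains}
\end{equation}
Each $y_j$ is an integral cocycle whose class is annihilated by $p^M$. Since
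$p^{b_i}\partial c_i=\partial q_i\equiv0\pmod{p^M}$, the $c_i$ are cocycles modulo
$p^N$, as are the $x_j$. Each $\tau_i$ is a cocycle modulo $p^a$, and we call its
class $u_i$.

The identity $\binom{m+m'}2=\binom m2+\binom{m'}2+mm'$ shows that the square of a
homomorphism to $\ZZ/p^e$ is a coboundary modulo $p^{e-1}$. Hence $x_j^2=0$ in
$H^2(G;\ZZ/p^N)$ and $u_i^2=0$ in $H^2(G;\FF_p)$.

On $\Gamma$ we make the same definitions, except that $x_j$ is now the coordinate
homomorphism $\Gamma\to\ZZ$. Then $x_j$ and $c_i$ are integral cocycles on
$\Gamma$, and modulo $p^N$ they are the inflations of the cochains with the same
names on $G$. The class $y_j$ inflates to zero, since $H^2(\ZZ^d)$ is torsion-free.

\begin{defn}
Let $R=\Lambda_{\ZZ}(x_1,\dots,x_d)\otimes\ZZ[c_1,\dots,c_r]$, with $\deg x_j=1$ and
$\deg c_i=2$. Let $I\subseteq R$ be the ideal generated by the elements
$\epsilon_i=p^{b_i}c_i-q_i$. For $F\in R$ and $v\in k^r$, let $F(v)\in k$ be the
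value obtained by setting $x=0$ and $c=v$.
\end{defn}

By what has been said, there are ring homomorphisms $R\to H^*(G;\ZZ/p^N)$ and
$R\to H^*(\Gamma)$. By (\ref{eq: cochains}), both of them kill $p^aI$.

\begin{lem}
(1) We have
$$
H^*(G;\FF_p)=\Lambda(x_1,\dots,x_d,u_1,\dots,u_r)\otimes
\FF_p[c_1,\dots,c_r,y_1,\dots,y_d].
$$
In particular $V(G)=k^r\times k^d$, with coordinates $(c,y)$.

(2) $H^*(\Gamma;\ZZ/p^a)$ is a free $R/p^aR$-module on the ordered products
$u_S=\prod_{i\in S}u_i$, for $S\subseteq\{1,\dots,r\}$. The same holds with $p$ in
place of $p^a$.
\label{lem: LH}
\end{lem}

\begin{proof}
On $T$ the cochains $q_i$ vanish. So $u_i$ and $c_i$ restrict to the standard
generators in degrees one and two for the $i$th cyclic factor of $T$. That factor
has order at least $p^a$. Hence the monomials $u_Sc_1^{n_1}\cdots c_r^{n_r}$
restrict to a basis of $H^*(T;\ZZ/p^a)$ over $\ZZ/p^a$, and to a basis of
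$H^*(T;\FF_p)$ over $\FF_p$. Now apply the Leray--Hirsch theorem to the two central
extensions, recalling that $H^*(\ZZ^d)=\Lambda_{\ZZ}(x)$ and
$H^*((\ZZ/p^M)^d;\FF_p)=\Lambda(x)\otimes\FF_p[y]$.
\end{proof}

The next proposition converts the study of higher torsion in $G$ into a question
about the ideal $I$. The point is that, modulo $I$, a power of $p$ turns the
polynomial class $c_i$ into the nilpotent class $q_i$. A relation among the $q_i$
therefore lowers the order of the corresponding polynomial in the $c_i$.

\begin{pro}
(1) Let $F\in R$ be homogeneous of positive even degree. If $p^jF\in I$ and
$a+j<N$, then $F(v)=0$ for every $(v,v')\in W_{a+j}(G)$.

(2) If $(v,0)\notin W_{a+j}(G)$, then there is an $F\in R$ with $F(v)\neq0$ and
$p^jF\in I+p^aR$.
\label{pro: key}
\end{pro}

\begin{proof}
(1) The image of $F$ in $H^*(G;\ZZ/p^N)$ is annihilated by $p^{a+j}$, so
lemma~\ref{lem: basic}(2) applies.

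(2) There is a homogeneous $h\in H^{ev}(G)$ with $p^{a+j}h=0$ and $h(v,0)\neq0$.
Inflate $h$ to $\Gamma$ and reduce it modulo $p^a$. By lemma~\ref{lem: LH}, the
result can be written as $\bar h=\sum_SF_Su_S$ with $F_S\in R$. Put
$F=F_\emptyset$. Inflation sends the $y_j$ to zero and the $u_i$ are nilpotent
modulo $p$, so $F(v)=h(v,0)\neq0$.

Consider the exact sequence
$$
H^{*-1}(\Gamma;\ZZ/p^a)\xrightarrow{\ \delta\ }H^*(\Gamma;\ZZ/p^a)
\xrightarrow{\ p^a\ }H^*(\Gamma;\ZZ/p^{2a}).
$$
The second map sends $p^j\bar h$ to the reduction of $p^{a+j}h$, which is zero. So
$p^j\bar h=\delta(\sum_SF'_Su_S)$ for some $F'_S\in R$.

The map $\delta$ is a derivation. It vanishes on the image of $R$, which consists
of reductions of integral classes, and $\delta u_i=\epsilon_i$ by
(\ref{eq: cochains}). Comparing coefficients of $u_\emptyset$ gives
$$
p^jF\equiv\sum_i\pm F'_{\{i\}}\epsilon_i\pmod{p^aR},
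$$
as required.
\end{proof}

\section{The Main Construction}

Let $\OO$ be the ring of Witt vectors of $k$. It is a discrete valuation ring with
maximal ideal $p\OO$ and residue field $k$.

We first put the equations of $Z$ into a convenient shape. The use of a Veronese
embedding to obtain quadrics of small rank is classical \cite{Mu}. Since $Z$ need
not lift to characteristic zero, we also thicken its equations so that its points
lift modulo $p^{10}$.

\begin{lem}
Let $Z\subseteq\mathbb{P}^e$ be a projective variety over $\FF_p$. There is a finite
set $\QQ$ of integral quadratic forms in variables $c_1,\dots,c_s$ with the following
properties.

(1) Each $Q\in\QQ$ has the form $\ell_1\ell_2-\ell_3\ell_4$, where the $\ell_i$ are
integral linear forms.

(2) The common zero set of $\QQ$ in $k^s$ is the cone $\hat Z$ over the image of $Z$
under a Veronese embedding.

(3) Every $v\in\hat Z$ has a lift $\tilde v\in\OO^s$ with
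$Q(\tilde v)\in p^{10}\OO$ for all $Q\in\QQ$.
\label{lem: quadrics}
\end{lem}

\begin{proof}
Choose finitely many homogeneous $f_j\in\ZZ[t_0,\dots,t_e]$ of positive degree whose
reductions cut out $Z$. Choose $D\geq1$ with $D\geq5\deg f_j$ for all $j$. Take one
variable $c_\mu$ for each monomial $\mu$ of degree $D$ in the $t_i$. Let $\QQ$
consist of the following forms:
\begin{itemize}
\item the binomials $c_\mu c_\nu-c_{\mu'}c_{\nu'}$ with $\mu\nu=\mu'\nu'$;
\item the squares $\ell_{ij}^2$, where $\ell_{ij}$ is the linear form that becomes
$t_i^{D-5\deg f_j}f_j^5$ under the substitution $c_\mu=\mu$.
\end{itemize}
The binomials cut out the Veronese cone, which consists of the points
$v=(\mu(w))_\mu$ with $w\in k^{e+1}$. The $\ell_{ij}$ all vanish at such a point
exactly when all $f_j(w)=0$. This proves (1) and (2).

For (3), lift $w$ arbitrarily to $\tilde w\in\OO^{e+1}$ and put
$\tilde v=(\mu(\tilde w))_\mu$. The binomials vanish at $\tilde v$, and
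$\ell_{ij}(\tilde v)\in p^5\OO$.
\end{proof}

Now let $n\geq19$ and $m\geq1$, and let $\QQ$ be any finite set of forms as in part
(1) of the lemma, each with a chosen expression $\ell_1\ell_2-\ell_3\ell_4$. We define
a group $G=G(\QQ,m,n)$ by specifying the data of the previous section. Take
$$
a=n-9,\qquad M=n,\qquad d=(s+1)m .
$$
Name the coordinates of $\ZZ^d$ as $x_{i\alpha}$ and $z_\alpha$, for $1\leq i\leq s$
and $1\leq\alpha\leq m$, and write $x_\alpha=(x_{1\alpha},\dots,x_{s\alpha})$. The
bilinear forms are of two kinds:
\begin{align*}
q_i&=\sum_\alpha x_{i\alpha}z_\alpha, && b_i=1 &&(1\leq i\leq s),\\
q_{Q\alpha\beta}&=\ell_1(x_\alpha)\ell_2(x_\beta)-\ell_3(x_\alpha)\ell_4(x_\beta),
&& b_{Q\alpha\beta}=2 &&(Q\in\QQ,\ 1\leq\alpha,\beta\leq m).
\end{align*}
Thus $a\geq10$ and $N\geq n-2=a+7$. The ideal $I$ is generated by the elements
$pc_i-q_i$ and $p^2c_{Q\alpha\beta}-q_{Q\alpha\beta}$.

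We write points of $V(G)$ as triples, listing in order the values of the $c_i$, of
the $c_{Q\alpha\beta}$ and of the $y_j$.

\begin{lem}
Every point of $W_n(G)$ has the form $(v,0,0)$, where $Q(v)=0$ for all $Q\in\QQ$.
\label{lem: upper}
\end{lem}

\begin{proof}
The $y_j$ are annihilated by $p^M=p^n$, so they vanish on $W_n(G)$.

A product of two elements of degree one in $R$ is central and has square zero. Hence
$q_{Q\alpha\beta}^3=0$, and so $p^6c_{Q\alpha\beta}^3\in I$. Since $a+6<N$,
proposition~\ref{pro: key}(1) shows that $c_{Q\alpha\beta}$ vanishes on $W_{a+6}(G)$,
which contains $W_n(G)$.

Finally, for any linear forms $\ell$ and $\ell'$ we have
$$
\ell(q_1,\dots,q_s)\,\ell'(q_1,\dots,q_s)
=-\sum_{\alpha,\beta}\ell(x_\alpha)\ell'(x_\beta)z_\alpha z_\beta .
$$
Therefore, modulo $I$,
$$
p^2Q(c_1,\dots,c_s)\equiv Q(q_1,\dots,q_s)
=-\sum_{\alpha,\beta}q_{Q\alpha\beta}z_\alpha z_\beta
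\equiv-p^2\sum_{\alpha,\beta}c_{Q\alpha\beta}z_\alpha z_\beta .
$$
Apply proposition~\ref{pro: key}(1) with $j=2$ to
$F=Q(c_1,\dots,c_s)+\sum c_{Q\alpha\beta}z_\alpha z_\beta$. It shows that
$Q(c_1,\dots,c_s)$ vanishes on $W_{a+2}(G)$, and hence on $W_n(G)$.
\end{proof}

For the opposite inclusion, the forms $q_i$ need to have large rank.

\begin{lem}
Let $m=511$. Suppose that $v\in k^s$ has a lift $\tilde v\in\OO^s$ with
$Q(\tilde v)\in p^{10}\OO$ for all $Q\in\QQ$. Then $(v,0,0)\in W_n(G)$.
\label{lem: lower}
\end{lem}

\begin{proof}
Suppose not. Since $n=a+9$ and $a\geq10$, proposition~\ref{pro: key}(2) gives an
$F\in R$ with $F(v,0)\neq0$ and $p^9F\in I+p^{10}R$.

Let $\mathcal E$ be the exterior algebra over $\OO$ on generators
$\xi_1,\eta_1,\dots,\xi_m,\eta_m$, and let $\omega=\sum_\alpha\xi_\alpha\eta_\alpha$.
An element of $\mathcal E$ is a unit if and only if its constant term is a unit of
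$\OO$. Define a ring homomorphism $\psi:R\to\mathcal E$ by
$$
x_{i\alpha}\mapsto\tilde v_i\xi_\alpha,\qquad z_\alpha\mapsto\eta_\alpha,\qquad
c_i\mapsto\tilde v_i,\qquad c_{Q\alpha\beta}\mapsto0 .
$$
On the generators of $I$ we have
$$
\psi(pc_i-q_i)=\tilde v_i(p-\omega),\qquad
\psi(p^2c_{Q\alpha\beta}-q_{Q\alpha\beta})=-Q(\tilde v)\xi_\alpha\xi_\beta
\in p^{10}\mathcal E .
$$
So $p^9(\psi(F)-pY)\in(p-\omega)\mathcal E$ for some $Y\in\mathcal E$. The constant
term of $\psi(F)-pY$ reduces to $F(v,0)\neq0$, so this element is a unit. Thus
$p^9\in(p-\omega)\mathcal E$.

In $\mathcal E[1/p]$ the element $p-\omega$ has inverse
$\sum_{i=0}^m\omega^i/p^{i+1}$. It follows that $p^9\sum_i\omega^i/p^{i+1}$ lies in
$\mathcal E$. Its component of top degree is
$$
p^{8-m}\,m!\;\xi_1\eta_1\cdots\xi_m\eta_m ,
$$
and so $p^{503}$ divides $511!$. But the exponent of $2$ in $511!$ is $502$, and the
exponent of an odd prime is at most $255$. This is a contradiction.
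\end{proof}

\begin{proof}[Proof of theorem~\ref{thm: main}]
Take $\QQ$ from lemma~\ref{lem: quadrics} and let $G=G(\QQ,511,n)$. This group has
class two, and $V(G)$ is an affine space by lemma~\ref{lem: LH}. By
lemmas~\ref{lem: upper} and \ref{lem: lower},
$$
W_n(G)=\{(v,0,0):v\in\hat Z\}.
$$
A Veronese embedding is a closed immersion, so the projectivization of this cone is
isomorphic to $Z$.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor: main}]
(1) Let $Z$ be nonempty and irreducible, and let $G$ be as above. The classes in
$H^{ev}(G)$ that vanish on $W_n(G)$ form a homogeneous prime ideal $\mathfrak p$. By
lemma~\ref{lem: basic}, its zero set is $W_n(G)$, and it is the radical of
$\operatorname{Ann}(p^n)+(p)$.

Any prime contained in $\mathfrak p$ omits some class of positive degree. That class
is annihilated by a power of $p$, so the prime contains $p$. Hence $\mathfrak p$ is
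minimal over $\operatorname{Ann}(p^n)$. In a noetherian ring, a prime minimal over the
annihilator of an element is an associated prime.

(2) Take $Z$ nonempty with no $\FF_p$-points, for instance a closed point of degree
two on $\mathbb{P}^1$. Then $W_n(G)\neq\{0\}$, so $\ei(G)>p^n$.

If $C$ is a subgroup of order $p$, then $V(C)$ maps onto a line in $V(G)$ defined
over $\FF_p$. (The image is nonzero by the theorem of Evens and Venkov.) This line is
not contained in $W_n(G)$, so some class annihilated by $p^n$ restricts nontrivially
to $C$. Every subgroup $H\neq1$ contains such a $C$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm: linear}]
Take $s=1$, $\QQ=\{c_1^2\}$ and $m>l^2$, and let $G=G(\QQ,m,19)$. By
lemma~\ref{lem: upper} we have $W_{19}(G)=\{0\}$, so $\ei(G)\mid p^{19}$.

Let $g_\alpha$ and $h_\alpha$ be the elements of $G$ given by the basis vectors of
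$\ZZ^d$ dual to $x_{1\alpha}$ and $z_\alpha$. From the group law, $g_\alpha$ commutes
with $h_\beta$ for $\alpha\neq\beta$. Also $[g_\alpha,h_\alpha]=w$ is an element of
order $p$ that does not depend on $\alpha$.

Suppose $w$ acts nontrivially on an $AG$-module $U$ of length at most $l$ over $A$.
For $0\leq\alpha\leq m$, let $E_\alpha\subseteq\operatorname{End}_A(U)$ be the
$A$-submodule of endomorphisms commuting with $h_1,\dots,h_\alpha$. The action of
$g_\alpha$ lies in $E_{\alpha-1}$ but not in $E_\alpha$. So $\operatorname{End}_A(U)$
has length at least $m$. Since its length is at most $l^2$, this is impossible.
\end{proof}

\section{The Counterexample of Exponent $p^2$}

It remains to prove theorem~\ref{thm: square}. Let $K$ be the field with $p^f$
elements. Let $\OO_K$ be the unramified extension of the $p$-adic integers with
residue field $K$, and let $\omega_1,\dots,\omega_f$ be a basis of it over the
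$p$-adic integers. Put
$$
A=\OO_K/p^2\OO_K,\qquad B=(\ZZ/p^2)^f .
$$
Since $(1+p\omega_j)^{p^2}\equiv1\pmod{p^3}$, there is a homomorphism
$\chi:B\to(\OO_K/p^3\OO_K)^\times$ sending the $j$th generator to $1+p\omega_j$.
Modulo $p^2$ we have $\chi=1+p\lambda$, where $\lambda:B\to K$ is a surjective
homomorphism.

Let $G=A\rtimes B$, where $B$ acts through multiplication by $\chi$. Then
$|G|=p^{4f}$ and $G'=pA$.

For odd $p$, this is the group attached in \cite{BrP} to the two-dimensional
nonabelian Lie algebra over $K$, viewed as a Lie algebra over $\FF_p$. The formulas
(\ref{eq: beta}) below are then an instance of those in \cite{BrP}. We derive them
directly in order to include $p=2$. The idea is that after an extension of scalars,
the cohomology behaves like that of a product of $f$ small groups, although $G$ has
no corresponding subgroups.

\begin{lem}
Every subgroup of $G$ of index at most $p^f$ contains $G'$.
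\label{lem: index}
\end{lem}

\begin{proof}
Let $H$ be a subgroup not containing $pA$. Identify $pA$ with $K$, and choose
$\kappa\in K^\times$ so that the functional $\operatorname{Tr}_{K/\FF_p}(\kappa\,\cdot\,)$
vanishes on $H\cap pA$. Let $X\subseteq K$ be the image of $H\cap A$ in $A/pA$, and
let $Y=\lambda(HA/A)$.

Taking commutators shows that $xy\in H\cap pA$ for $x\in X$ and $y\in Y$. So $X$ and
$Y$ are orthogonal for the nondegenerate form $\operatorname{Tr}(\kappa xy)$, and
$|X||Y|\leq p^f$. Hence
$$
|H|=|H\cap pA|\cdot|X|\cdot|HA/A|\leq p^{f-1}\cdot|X|\cdot p^f|Y|\leq p^{3f-1},
$$
and the index of $H$ exceeds $p^f$.
\end{proof}

To find $e(G)$ we use the Bockstein spectral sequence $(\BB_r,\beta_r)$ with
coefficients in $\OO_K$. Here $\BB_1=H^*(G;K)$, and each $\beta_r$ is a $K$-linear
derivation. We write $\beta=\beta_1$. Since $\OO_K$ is free over the $p$-adic
integers, $p^2$ annihilates $\bar H(G)$ if and only if $\BB_3$ vanishes in positive
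degrees.

Let $\HH=H^*(B;K)$, regarded as a subring of $\BB_1$. It is the tensor product of an
exterior algebra on $f$ classes of degree one and a polynomial algebra on their images
under $\beta_2$. Thus $\beta=0$ on $\HH$, and the cohomology of $(\HH,\beta_2)$ is $K$.

For each $\sigma$ in the Galois group of $K$ over $\FF_p$, which also acts on $\OO_K$,
choose two $\OO_K$-valued functions:
\begin{itemize}
\item a function $\lambda_\sigma$ on $B$, vanishing at the identity, such that
$1+p\lambda_\sigma$ lifts $\sigma\circ\chi$;
\item a function $u_\sigma$ on $G$ lifting the map that sends $(x,g)$ to $\sigma(x)$,
for $x\in A$ and $g\in B$.
\end{itemize}
The facts that $\chi$ is a homomorphism and that $(x,g)\mapsto x$ is a crossed
homomorphism say that there are 2-cochains $\gamma_\sigma$ on $B$ and $c_\sigma$ on
$G$ with
$$
\partial\lambda_\sigma+p\lambda_\sigma\lambda_\sigma=p^2\gamma_\sigma,\qquad
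\partial u_\sigma+p\lambda_\sigma u_\sigma=p^2c_\sigma .
$$
Applying $\partial$ to these equations gives
$$
\partial\gamma_\sigma=p(\gamma_\sigma\lambda_\sigma-\lambda_\sigma\gamma_\sigma),
\qquad
\partial c_\sigma=p(\gamma_\sigma u_\sigma-\lambda_\sigma c_\sigma).
$$
So all four cochains define classes in $\BB_1$. The classes $\lambda_\sigma$ and
$\gamma_\sigma$ lie in $\HH$, and
\begin{equation}
\beta u_\sigma=-\lambda_\sigma u_\sigma,\qquad
\beta c_\sigma=\gamma_\sigma u_\sigma-\lambda_\sigma c_\sigma .
\label{eq: beta}
\end{equation}

By the linear independence of field automorphisms, the $\lambda_\sigma$ form a basis of
$H^1(B;K)$, and the $u_\sigma$ restrict to a basis of $H^1(A;K)$. On $A$ we have
$\beta_2u_\sigma=c_\sigma$, so $H^*(A;K)=\Lambda(u_\sigma)\otimes K[c_\sigma]$. By the
Leray--Hirsch theorem, $\BB_1$ is a free $\HH$-module on the monomials
$$
u^\varepsilon c^n=\prod_\sigma u_\sigma^{\varepsilon_\sigma}c_\sigma^{n_\sigma},
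\qquad \varepsilon_\sigma\in\{0,1\},\quad n_\sigma\geq0 .
$$

If $p$ is odd then $u_\sigma^2=0$. If $p=2$, let $\sigma'$ be $\sigma$ followed by the
Frobenius automorphism. Write $u_\sigma=\sum\kappa_i\alpha_i$ with $\kappa_i\in K$ and
$\alpha_i\in H^1(G;\FF_2)$. Then $u_{\sigma'}=\sum\kappa_i^2\alpha_i$, and so
\begin{equation}
u_\sigma^2=\sum\kappa_i^2\alpha_i^2=\beta u_{\sigma'}=\lambda_{\sigma'}u_{\sigma'} .
\label{eq: two}
\end{equation}
Define
$$
\zeta_\sigma=u_\sigma c_\sigma^{p-1}\quad(p\text{ odd}),\qquad
\zeta_\sigma=u_\sigma c_\sigma+\gamma_\sigma u_{\sigma'}\quad(p=2).
$$

\begin{lem}
The classes $\zeta_\sigma$ and $c_\sigma^p$ are $\beta$-cycles, and $\BB_2$ is a free
$\HH$-module on the monomials
$\prod_\sigma\zeta_\sigma^{\varepsilon_\sigma}c_\sigma^{pn_\sigma}$, where
$\varepsilon_\sigma\in\{0,1\}$ and $n_\sigma\geq0$.
\label{lem: B2}
\end{lem}

\begin{proof}
Clearly $\beta(c_\sigma^p)=0$. From (\ref{eq: beta}),
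$$
\beta(u_\sigma c_\sigma^{p-1})
=-p\lambda_\sigma u_\sigma c_\sigma^{p-1}-(p-1)\gamma_\sigma u_\sigma^2c_\sigma^{p-2}.
$$
This is zero for odd $p$. For $p=2$ it equals $\beta(\gamma_\sigma u_{\sigma'})$ by
(\ref{eq: two}). So $\beta\zeta_\sigma=0$ in both cases.

Filter $\BB_1$ by the degree $\sum n_\sigma$ in the classes $c_\sigma$. By
(\ref{eq: two}) this filtration is multiplicative for $p=2$ as well. By
(\ref{eq: beta}), modulo terms of lower degree in the $c_\sigma$,
$$
\beta(u^\varepsilon c^n)\equiv
-\Big(\sum_\sigma(\varepsilon_\sigma+n_\sigma)\lambda_\sigma\Big)u^\varepsilon c^n .
$$
Multiplication by a nonzero class of degree one is an exact differential on $\HH$. So
the cohomology of the associated graded complex is the free $\HH$-module on those
$u^\varepsilon c^n$ for which $p$ divides every $\varepsilon_\sigma+n_\sigma$. These are
exactly the leading terms of the cycles listed in the statement. The filtration is
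finite in each degree, and the lemma follows.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm: square}]
Let $\HH^+$ be the ideal of elements of positive degree in $\HH$. By
lemma~\ref{lem: B2}, restriction to $A$ identifies the complex
$(\BB_2/\HH^+\BB_2,\beta_2)$ with the subcomplex
$$
\Lambda(u_\sigma c_\sigma^{p-1})\otimes K[c_\sigma^p]
$$
of $(H^*(A;K),\beta_2)$. There $\beta_2(u_\sigma c_\sigma^{p-1})=c_\sigma^p$. This is a
Koszul complex, and its cohomology is $K$ in degree zero.

Now filter $\BB_2$ by the subcomplexes $\HH^{\geq j}\BB_2$. The $j$th quotient is
$\HH^j\otimes(\BB_2/\HH^+\BB_2)$, with the differential acting on the second factor, so
its cohomology is $\HH^j$. Hence the inclusion $\HH\to\BB_2$ induces an isomorphism on
$\beta_2$-cohomology, and $\BB_3=K$ in degree zero.

Thus $e(G)$ divides $p^2$. Since $B$ is a retract of $G$ and $\ei(B)=p^2$, we conclude
that $e(G)=\ei(G)=p^2$. Together with lemma~\ref{lem: index}, this proves the theorem.
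\end{proof}

\begin{thebibliography}{99}

\bibitem{Adem} A. Adem, \emph{Cohomological exponents of $\ZZ G$-lattices},
J. Pure Appl. Algebra \textbf{58} (1989), 1--5.

\bibitem{AC} A. Adem and J. F. Carlson, \emph{Discrete groups with large exponents in
cohomology}, J. Pure Appl. Algebra \textbf{66} (1990), 111--120.

\bibitem{Be} D. J. Benson, \emph{Commutative algebra in the cohomology of groups}, in
Trends in Commutative Algebra, MSRI Publications \textbf{51}, 2004.

\bibitem{BrP} W. Browder and J. Pakianathan, \emph{Cohomology of uniformly powerful
$p$-groups}, Trans. Amer. Math. Soc. \textbf{352} (2000), 2659--2688.

\bibitem{Ca} J. F. Carlson, \emph{Exponents of modules and maps}, Invent. Math.
\textbf{95} (1989), 13--24.

\bibitem{Evens} L. Evens, \emph{The cohomology ring of a finite group}, Trans. Amer.
Math. Soc. \textbf{101} (1961), 224--239.

\bibitem{Henn} H.-W. Henn, \emph{Classifying spaces with injective mod $p$ cohomology},
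Comment. Math. Helv. \textbf{64} (1989), 200--206.

\bibitem{Le1} I. J. Leary, \emph{A bound on the exponent of the cohomology of
$BC$-bundles}, in Algebraic Topology: New Trends in Localization and Periodicity,
Progr. Math. \textbf{136}, 1996; arXiv:0711.5007.

\bibitem{Le2} I. J. Leary, \emph{On the integral cohomology of wreath products},
J. Algebra \textbf{198} (1997), 184--239; arXiv:0711.5017.

\bibitem{Mu} D. Mumford, \emph{Varieties defined by quadratic equations}, in Questions
on Algebraic Varieties, C.I.M.E., 1970.

\bibitem{Pk} J. Pakianathan, \emph{Exponents and the cohomology of finite groups},
Proc. Amer. Math. Soc. \textbf{128} (2000), 1893--1897.

\bibitem{PR} J. Pakianathan and N. F. Rogers, \emph{Lie algebras and higher torsion in
$p$-groups}, arXiv:1007.2683.

\bibitem{Qu} D. Quillen, \emph{The spectrum of an equivariant cohomology ring I, II},
Ann. of Math. \textbf{94} (1971), 549--602.

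\bibitem{Va} R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved
deformation spaces}, Invent. Math. \textbf{164} (2006), 569--590.

\end{thebibliography}

\end{document}
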